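\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{A Hilbert--Samuel formula for tropical prevarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

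\begin{document}

\begin{abstract}
We show that the tropical Hilbert function of a prevariety of any dimension has
a leading coefficient, and that this coefficient is a Monge--Amp\`ere capacity.
As a consequence, we answer three questions of Grigoriev and disprove his
conjecture that the tropical Hilbert function is eventually a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of an affine variety counts the monomials of degree at
most~$k$ which are linearly independent on it, and its leading term gives the
dimension and degree of the variety. Grigoriev~\cite{Gri24} introduced a version
for a tropical prevariety $V \subset \RR^n$, that is, a finite union of polyhedra
with rational slopes. His \emph{tropical Hilbert function} $H_k(V)$ is the
largest number of monomials of degree at most~$k$ which are tropically
independent on~$V$. Equivalently, it is the largest number of terms in a tropical
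polynomial of degree at most~$k$ such that each term strictly dominates the
others somewhere on~$V$.

Grigoriev proved that $H_k(V)$ has order $k^m$, where $m = \dim V$, that it is
eventually a polynomial if $V$ is a single polyhedron, and that $H_k(V)/k$
converges if $m = 1$. He called the limit the \emph{tropical degree}. He
conjectured that $H_k(V)$ is always a polynomial for large~$k$, and he asked
whether the tropical degree has a geometric meaning, whether it is always an
integer, and whether $H_k(V)/k^m$ converges in every dimension. In this paper,
we settle the conjecture and all three questions.

Our main result applies to any convex body $P \subset \RR^n$, meaning a compact
convex set with non-empty interior. We write $H_k(V,P)$ for the largest number of
independent monomials with exponents in~$kP$. Thus, $H_k(V) = H_k(V,\Delta)$,
where $\Delta$ is the convex hull of the origin and the coordinate vectors.

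\begin{thm}\label{t:main}
Let $V \subset \RR^n$ be the support of a finite rational polyhedral
complex~$\Sigma$ of dimension~$m$, and let $P$ be a convex body. Then
\begin{equation}\label{eq:main}
\lim_{k \to \infty} \frac{H_k(V,P)}{k^m}
= \sup_{\phi} \sum_{\sigma} \MA_\sigma(\phi),
\end{equation}
where $\sigma$ ranges over the $m$-dimensional cells of~$\Sigma$ and $\phi$
ranges over the convex functions on~$\RR^n$ whose subgradients lie in~$P$. In
particular, the limit exists.
\end{thm}

Here, $\MA_\sigma(\phi)$ is the real Monge--Amp\`ere mass of~$\phi$ on the
relative interior of~$\sigma$, which is the lattice volume of the set of slopes
that $\phi$ takes along that cell. We call the right hand side
of~\eqref{eq:main} the \emph{capacity} of~$V$, after the capacity of Bedford and
Taylor in pluripotential theory~\cite{BT82}.

Theorem~\ref{t:main} needs no balancing condition. When $V$ is balanced, we can
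compare the capacity to the degree from tropical intersection theory:

\begin{thm}\label{t:balanced}
Let $V$ be the support of a balanced complex of pure dimension $m \geq 1$ and
degree~$d$, with positive integer weights. If $w$ is the largest weight of an
unbounded $m$-dimensional cell, then
\begin{equation*}
\frac{d}{w} \leq m! \lim_{k\to\infty} \frac{H_k(V)}{k^m} \leq d.
\end{equation*}
In particular, if the unbounded cells have weight~$1$, then
$H_k(V) \sim d k^m/m!$.
\end{thm}

On the other hand, with higher weights, the tropical degree can depend
continuously on the positions of the vertices, even for plane curves:

\begin{thm}\label{t:irrational}
For $\theta > 0$, let $V_\theta \subset \RR^2$ be the corner locus of the
tropical polynomial
\begin{equation*}
\max\{0, x, 2y\} + \max\{x + 2y, 2y - 1, x + 2\theta\}.
\end{equation*}
Then $V_\theta$ has tropical degree $4 + \theta/(1+\theta)$. Therefore,
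$H_k(V_\theta)$ is not eventually a polynomial, and if $\theta$ is irrational,
it is not eventually a quasi-polynomial.
\end{thm}

The main work in Theorem~\ref{t:main} is the upper bound. An independent set of
monomials comes with a tropical polynomial~$f_k$ and with a point of~$V$ for each
monomial, which we call its witness. It is natural to look for~$\phi$ among the
limits of~$f_k/k$. However, the witnesses can accumulate on the
lower-dimensional cells or escape to infinity, and the limit function does not
record how many of them did so. Instead, we round the witnesses to a finite set
which does not depend on~$k$, giving priority to the lower-dimensional cells.
The rounding errors are absorbed by slightly enlarging~$P$. Witnesses in a
bounded region are rounded to points, which reduces their count to the tangent
cones of~$V$. Distant witnesses are rounded to rational directions, which
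reduces their count to prevarieties of dimension~$m-1$. On a cone, all but one of
the witnesses can be made distant by scaling, so the two reductions together
give an induction on~$m$.

Tropical independence is closely related to the tropical rank of a
matrix~\cite{DSS05}, and it was used by Jensen and Payne~\cite{JP14} to certify
linear independence on algebraic curves. Botero, K\"uronya, and
Vital~\cite{BKV26} have shown that for a divisor of positive degree on a metric
graph, the independence rank of its multiples has the degree as its leading
coefficient. A different Hilbert function, which depends on a tropical ideal and
not only on a set, is eventually a polynomial by a theorem of Maclagan and
Rinc\'on~\cite{MR18}. Weighted sums of Monge--Amp\`ere measures on balanced
complexes have been studied in \cite{Lag12, BMP26, Lin26, APW26}. In
contrast, the sum in~\eqref{eq:main} is unweighted, and so its total can
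vary among functions with the same behavior at infinity.

We begin in Section~\ref{s:independence} with the definitions of the two sides
of~\eqref{eq:main}. Section~\ref{s:degree} deduces Theorems~\ref{t:balanced}
and~\ref{t:irrational} from Theorem~\ref{t:main}, and computes the tropical
degree of any curve by a linear program. In Section~\ref{s:packings}, we express
the capacity as a packing problem and prove the lower bound.
Section~\ref{s:rounding} carries out the two rounding procedures, which are
combined in Section~\ref{s:proof} to prove Theorem~\ref{t:main}.

\section{Independence and capacity}\label{s:independence}

Because our induction passes to quotient lattices, we let $M$ and~$N$ be dual
lattices of rank~$n$, with associated real vector spaces $M_\RR$ and~$N_\RR$.
Exponents lie in~$M_\RR$ and points lie in~$N_\RR$. We choose dual bases and
write $\lvert \cdot \rvert$ for the Euclidean norm, $\lVert\cdot\rVert$ for the
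maximum norm, and $B$ for the closed Euclidean unit ball in~$M_\RR$. The support
function of a compact set $K \subset M_\RR$ is $h_K(x) = \max_{p \in K} \ip px$.

A \emph{rational polyhedron} in~$N_\RR$ is defined by finitely many inequalities
$\ip ux \leq a$ with $u \in M$ and $a \in \RR$, and a \emph{prevariety} is a
finite union of rational polyhedra. Every prevariety is the support of a finite
rational polyhedral complex. For a rational polyhedron~$\sigma$, we write
$\sigma^\circ$ for its relative interior, $\rec \sigma$ for its recession cone,
and $N_\sigma \subset N_\RR$ for the linear space parallel to it. Let
$\pi_\sigma \colon M_\RR \to N_\sigma^*$ be the restriction map. The image
$M_\sigma = \pi_\sigma(M)$ is the lattice dual to $N \cap N_\sigma$, and
$\vol_\sigma$ denotes the Lebesgue measure for which $M_\sigma$ has covolume~$1$.
In dimension~$0$, a point has volume~$1$.

\begin{defn}\label{d:independent}
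A finite set $A \subset M_\RR$ is \emph{independent} on~$V$ if there are real
numbers~$c_p$ and points $x_p \in V$, for $p \in A$, such that
\begin{equation}\label{eq:independent}
\ip p{x_p} - c_p > \ip q{x_p} - c_q
\qquad \text{for all distinct } p, q \in A.
\end{equation}
We call $x_p$ the \emph{witness} of~$p$. If $P$ is a compact convex set, then
$H_k(V,P)$ is the largest size of a subset of $kP \cap M$ which is independent
on~$V$.
\end{defn}

For $P = \Delta$, this is the definition from \cite[Def.~1.1 and~1.2]{Gri24},
except that we use the maximum where Grigoriev uses the minimum. One passes
between the conventions by replacing $V$ with~$-V$.

Independence is preserved by passing to a subset of~$A$, by translating $A$
or~$V$, and by scaling $A$ by a positive number. We say that $A$ has
\emph{level~$k$} if it is contained in a coset of~$k^{-1}M$, and we let
$H_k^*(V,P)$ be the largest size of a subset of~$P$ which has level~$k$ and is
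independent on~$V$. Thus, $H_k(V,P) \leq H_k^*(V,P)$. The following bound is as
in \cite[Sec.~2]{Gri24}.

\begin{lem}\label{l:crude}
If $\dim V \leq m$, then $H_k^*(V,P) = O(k^m)$.
\end{lem}

\begin{proof}
By dividing up the witnesses, we can assume that $V$ is a single
polyhedron~$\sigma$. If $\pi_\sigma(p) = \pi_\sigma(q)$, then
$\ip{p-q}x - c_p + c_q$ is constant on~$\sigma$, so it cannot be positive
at~$x_p$ and negative at~$x_q$. Therefore, $\pi_\sigma$ maps an independent set
of level~$k$ injectively to the intersection of $\pi_\sigma(P)$ with a coset
of~$k^{-1}M_\sigma$.
\end{proof}

If $\phi$ is a convex function on~$N_\RR$, we write $\partial\phi(x) \subset
M_\RR$ for its set of subgradients at~$x$. The restriction of~$\phi$ to the
affine span of~$\sigma$ has subgradients $\pi_\sigma(\partial\phi(x))$, and its
\emph{Monge--Amp\`ere measure} assigns to a Borel set~$E$ the number
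$\vol_\sigma(\pi_\sigma(\partial\phi(E)))$. This is a Borel measure, and locally
uniform convergence of convex functions implies weak convergence of their
Monge--Amp\`ere measures~\cite{RT77}. If $\phi$ is a maximum of finitely many
affine functions, then the measure has finite support.

\begin{defn}\label{d:capacity}
We set $\MA_\sigma(\phi) = \vol_\sigma(\pi_\sigma(\partial\phi(\sigma^\circ)))$.
If $V$, $\Sigma$, and~$P$ are as in Theorem~\ref{t:main}, then the
\emph{capacity} $\capa(V,P)$ is the supremum on the right hand side
of~\eqref{eq:main}.
\end{defn}

We will see in Proposition~\ref{p:cap-pack} that the capacity does not depend
on~$\Sigma$. Since $\sigma^\circ$ is open in its affine span, weak convergence
gives
\begin{equation}\label{eq:lsc}
\MA_\sigma(\phi) \leq \liminf_{j \to \infty} \MA_\sigma(\phi_j)
\end{equation}
whenever convex functions $\phi_j$ converge locally uniformly to~$\phi$.

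\section{Tropical degree}\label{s:degree}

In this section, we assume Theorem~\ref{t:main} and compute the capacity for
balanced complexes and for curves. The later sections do not depend on this one.

Suppose that $V$ is balanced, of pure dimension~$m$, with positive integer
weights~$w_\sigma$. Let $f$ be a tropical polynomial with Newton
polytope~$k\Delta$. We use the following standard facts about the stable
intersection of~$V$ with $m$ copies of the hypersurface of~$f$; see \cite{AR10},
\cite{JY16}, and \cite[Sec.~3.6 and~4.6]{MS15}. It is a zero-cycle with
non-negative multiplicities, supported at points $x \in V$ where
$\dim \partial f(x) \geq m$. Its multiplicity at a point~$x$ in the relative
interior of an $m$-dimensional cell~$\sigma$ is
$m!\, w_\sigma \vol_\sigma(\pi_\sigma(\partial f(x)))$. Finally, the sum of the
multiplicities is $k^m d$, where $d$ is the \emph{degree} of~$V$.

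\begin{proof}[Proof of Theorem~\ref{t:balanced}]
If $f$ has Newton polytope~$k\Delta$, then the facts above show that
$m! \sum_\sigma \MA_\sigma(f/k) \leq d$. Every convex function with subgradients
in~$\Delta$ is a locally uniform limit of such functions~$f/k$. Indeed, we can
take the maximum of finitely many supporting affine functions, perturb their
slopes to rational points of~$\Delta$, and add terms for the vertices
of~$\Delta$ with very negative constants. By~\eqref{eq:lsc}, we get
$m! \capa(V,\Delta) \leq d$.

For the other inequality, let $f = \max\{0, x_1 - t_1, \ldots, x_n - t_n\}$. The
set where $\dim \partial f \geq m$ is $t + F$, for a fixed fan~$F$ of dimension
$n - m < n$. For $t$ in a non-empty open set, $t + F$ avoids all the bounded
cells of~$V$, and for general~$t$, it avoids all the cells of dimension less
than~$m$. For such~$t$, we have
\begin{equation*}
d = m! \sum_{\sigma \text{ unbounded}} w_\sigma \MA_\sigma(f)
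\leq m!\, w \capa(V,\Delta). \qedhere
\end{equation*}
\end{proof}

\begin{rmk}
Let $X$ be an $m$-dimensional subvariety of a torus over a non-Archimedean
field, and let $V$ be its tropicalization under $\log \lvert\cdot\rvert$. As
in~\cite{JP14}, monomials which are independent on~$V$ are linearly independent
on~$X$. Indeed, given a non-zero combination $\sum \lambda_u z^u$, if $u$
maximizes $\log\lvert\lambda_u\rvert + c_u$, then its term is the unique largest
one over~$x_u$. Thus, $H_k(V)$ is a lower bound for the Hilbert function of~$X$.
The degree of~$V$ is the degree of the projective closure of~$X$, so
Theorem~\ref{t:balanced} shows that this bound is asymptotically sharp if the
unbounded cells have multiplicity~$1$.
\end{rmk}

Now suppose that $\Sigma$ is $1$-dimensional. After subdividing, we can assume
that every edge is a segment or a ray. For a vertex~$v$, let $b_v \in N$ be the
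sum of the primitive vectors pointing away from~$v$ along its edges. If $U$ is a
set of vertices, we call a tuple $(p_v)_{v \in U}$ of points of~$P$
\emph{admissible} if there are real numbers~$a_v$ such that
\begin{equation}\label{eq:admissible}
a_{v'} \geq a_v + \ip{p_v}{v' - v} \qquad \text{for all } v, v' \in U.
\end{equation}

\begin{prop}\label{p:curves}
Let $\Sigma$ be as above, and let $U$ be a non-empty set of vertices which
includes all those with $b_v \neq 0$. Then
\begin{equation*}
\capa(V,P) = \sum_{e} h_P(\rho_e)
+ \max_{(p_v)} \Bigl( - \sum_{v \in U} \ip{p_v}{b_v} \Bigr),
\end{equation*}
where $e$ ranges over the rays, $\rho_e$ is the primitive direction of~$e$, and
$(p_v)$ ranges over the admissible tuples.
\end{prop}

\begin{proof}
The admissible tuples form the intersection of~$P^U$ with the projection of a
polyhedral cone, so the maximum exists. Any admissible tuple extends to the
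remaining vertices by taking values and subgradients of the convex function
$\max_{v \in U} (a_v + \ip{p_v}{x-v})$. Therefore, we can assume that $U$ is the
set of all vertices.

Given $\phi$, choose $p_v \in \partial\phi(v)$ for each~$v$. This tuple is
admissible, with $a_v = \phi(v)$. The slope of~$\phi$ is non-decreasing along any
line. Thus, if $e$ is a segment from $v$ to~$v'$ with primitive
direction~$\rho$, or a ray starting at~$v$, then we have, respectively,
\begin{equation}\label{eq:edge}
\MA_e(\phi) \leq \ip{p_{v'} - p_v}{\rho}
\qquad\text{or}\qquad
\MA_e(\phi) \leq h_P(\rho_e) - \ip{p_v}{\rho_e}.
\end{equation}
Summing over the edges gives the upper bound on the capacity.

Conversely, if $p$ is an interior point of~$P$ and $\epsilon > 0$ is small, then
$p_v = p + \epsilon v$ and $a_v = \ip pv + \epsilon\lvert v\rvert^2/2$
satisfy~\eqref{eq:admissible} strictly for $v \neq v'$. By taking convex
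combinations, any admissible tuple is a limit of tuples with strict
inequalities. For one of these, and for large~$C$, the function
\begin{equation*}
\phi(x) = \max\Bigl\{ h_P(x) - C,\ \max_v \bigl(a_v + \ip{p_v}{x - v}\bigr)\Bigr\}
\end{equation*}
is affine with slope~$p_v$ near each~$v$, and its slope along a ray~$e$ tends to
$h_P(\rho_e)$. Hence all the inequalities~\eqref{eq:edge} are equalities.
\end{proof}

\begin{ex}
If $V$ is a union of rays from a single vertex~$v$, then
Proposition~\ref{p:curves} gives $\capa(V,P) = \sum_e h_P(\rho_e) + h_P(-b_v)$,
which is an integer for any lattice polytope~$P$. When $P$ is the unit square,
this recovers Grigoriev's formula for a star~\cite[Sec.~4]{Gri24}.
\end{ex}

With two unbalanced vertices, the constraint~\eqref{eq:admissible} involves
their relative position, which is the source of our counterexample.

\begin{proof}[Proof of Theorem~\ref{t:irrational}]
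Let $S$ be the union of the rays from the origin in the directions $(0,-1)$,
$(-1,0)$, and~$(2,1)$, and let $v = (-1,\theta)$. The two summands of the
tropical polynomial have corner loci $S$ and $v - S$, so
$V_\theta = S \cup (v - S)$. Note that $-V_\theta$ is a translate of~$V_\theta$,
so the choice between minimum and maximum has no effect here.

The two pieces meet only at $(2\theta,\theta)$ and $(-1-2\theta,0)$, where they
cross transversely. Therefore, we can apply Proposition~\ref{p:curves} with
$U = \{0,v\}$, where $b_0 = (1,0)$ and $b_v = (-1,0)$. The support function
$h_\Delta(x,y) = \max\{0,x,y\}$ takes the values $0$, $0$, and~$2$ on the
directions of~$S$ and the values $1$, $1$, and~$0$ on their negatives. Thus, the
rays contribute~$4$.

If we write $p_v - p_0 = (d_1,d_2)$, then the quantity to be maximized is~$d_1$.
The pair is admissible if and only if $\ip{p_v - p_0}{v} \geq 0$, which says that
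$d_1 \leq \theta d_2$. Since both points are in~$\Delta$, we also have
$d_1 + d_2 \leq 1$, and therefore $d_1 \leq \theta/(1+\theta)$. Equality holds
for $p_0 = 0$ and $p_v = (\theta, 1)/(1+\theta)$.

Hence the tropical degree is $4 + \theta/(1+\theta)$, which is never an integer,
and is irrational when $\theta$ is. The last assertion follows because an
integer-valued polynomial of linear growth has an integer slope, and the slopes
of an integer-valued quasi-polynomial of linear growth are rational.
\end{proof}

If a curve has rational vertices, then Proposition~\ref{p:curves} gives its
tropical degree as the value of a rational linear program. For example, $V_1$
has tropical degree~$9/2$. We do not know if this rationality persists in higher
dimension.

\begin{question}
If $V$ is defined by inequalities with rational constants, is $\capa(V,\Delta)$
a rational number?
\end{question}

\section{Packings}\label{s:packings}

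We now introduce a finite version of the capacity, which is easier to assemble
from pieces. Throughout this section, $V$ is a prevariety of dimension at
most~$m$.

\begin{defn}\label{d:packing}
Let $P \subset M_\RR$ be compact and convex. A \emph{packing} of~$P$ on~$V$ is a
finite list of quadruples $(x_i,\sigma_i,R_i,a_i)$, where $\sigma_i \subset V$ is
an $m$-dimensional rational polyhedron, $x_i$ is a point of~$\sigma_i$,
$R_i \subset P$ is a convex body, and $a_i$ is a real number, such that
\begin{equation}\label{eq:packing}
\ip p{x_i} - a_i > \ip p{x_j} - a_j
\qquad\text{for all } p \in R_i \text{ and } j \neq i.
\end{equation}
Its \emph{mass} is $\sum_i \vol_{\sigma_i}(\pi_{\sigma_i}(R_i))$, and
$\pack_m(V,P)$ is the supremum of the masses of all packings, including the
empty one.
\end{defn}

By~\eqref{eq:packing}, the points~$x_i$ are distinct and the bodies~$R_i$ are
disjoint.

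\begin{prop}\label{p:lower}
We have $\pack_m(V,P) \leq \liminf_k H_k(V,P)/k^m$.
\end{prop}

\begin{proof}
Fix a packing and a number $0 < \lambda < 1$. Let $R_i'$ be obtained by
shrinking $R_i$ by the factor~$\lambda$ about an interior point. The fiber
of~$\pi_{\sigma_i}$ over a point of~$M_{\sigma_i}$ meets~$M$ in a translate of a
fixed lattice of full rank in $\ker \pi_{\sigma_i}$. Thus, for large~$k$, every
point of $M_{\sigma_i} \cap k\pi_{\sigma_i}(R_i')$ has a preimage in
$M \cap kR_i$. Choosing one preimage of each point, we get a set~$A_i$ of size
$(\lambda^m \vol_{\sigma_i}(\pi_{\sigma_i}(R_i)) + o(1))k^m$. It suffices to
show that the union of the~$A_i$ is independent.

For $u \in A_i$, let $\bar u \in N_{\sigma_i}$ be the vector which represents
$\pi_{\sigma_i}(u)$ under the Euclidean inner product. Choose $z_i$ such that
$x_i + z_i \in \sigma_i^\circ$, and then choose $\epsilon > 0$ such that
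$x_i + z_i + \epsilon\bar u \in \sigma_i$ for all $i$ and all $u \in A_i$. For
$0 < \delta < 1$, we set
\begin{equation*}
x_u = x_i + \delta(z_i + \epsilon \bar u) \in \sigma_i, \qquad
c_u = \ip u{x_i + \delta z_i} - ka_i + \tfrac12 \delta\epsilon\lvert\bar u\rvert^2.
\end{equation*}
If $u$ and~$v$ are both in~$A_i$, then
\begin{equation*}
\ip v{x_u} - c_v = ka_i + \tfrac12\delta\epsilon
\bigl(\lvert \bar u\rvert^2 - \lvert \bar u - \bar v\rvert^2\bigr),
\end{equation*}
which is uniquely maximized by $v = u$. If $v \in A_j$ with $j \neq i$, then as
$\delta \to 0$, the left hand side tends to $\ip v{x_i - x_j} + ka_j$. This is
less than~$ka_i$, by~\eqref{eq:packing} applied to $v/k \in R_j$. Therefore,
\eqref{eq:independent} holds for small~$\delta$.
\end{proof}

In particular, $\pack_m(V,P)$ is finite by Lemma~\ref{l:crude}. As a function
of~$P$, it is monotone, translation invariant, and homogeneous of degree~$m$. If
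$P$ contains a ball of radius~$r$, then $P + \eta B$ is contained in a translate
of $(1 + \eta/r)P$. Thus, for any convex body~$P$,
\begin{equation}\label{eq:continuity}
\lim_{\eta \to 0^+} \pack_m(V, P + \eta B) = \pack_m(V,P).
\end{equation}

We will combine packings in two ways. The first uses the \emph{tangent cone}
$T_xV$ at a point $x \in V$, which is the set of~$y$ such that
$x + \lambda y \in V$ for all small $\lambda > 0$. It is a finite union of
rational cones of dimension at most~$m$, and $V$ agrees with $x + T_xV$ in a
neighborhood of~$x$.

\begin{lem}\label{l:glue}
Let $X \subset V$ be a non-empty finite set, $a \colon X \to \RR$ a function, and
$K \subset M_\RR$ a compact convex set. For each $x \in X$, let $R_x \subset K$
be a non-empty compact convex set such that
\begin{equation}\label{eq:weak}
\ip px - a(x) \geq \ip py - a(y)
\qquad\text{for all } p \in R_x \text{ and } y \in X.
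\end{equation}
If $0 < \delta < \eta/\lvert X\rvert$, then
\begin{equation*}
\sum_{x \in X} \pack_m(T_xV, R_x + \delta B) \leq \pack_m(V, K + \eta B).
\end{equation*}
\end{lem}

\begin{proof}
Let $\eta' = \eta/\lvert X\rvert$ and
$\psi(z) = \eta'\sum_{y \in X}\lvert z - y\rvert$. For $x \in X$, let $s_x$ be
the gradient at~$x$ of the sum of the terms with $y \neq x$. Then
$\lvert s_x\rvert \leq \eta - \eta'$, and convexity gives
\begin{equation*}
\psi(y) - \psi(x) - \ip{s_x}{y - x} \geq \eta'\lvert y - x\rvert.
\end{equation*}
Set $a' = a + \psi$ and $R_x' = R_x + s_x + \delta B$, which is contained in
$K + \eta B$. Since $\delta < \eta'$, we get
\begin{equation}\label{eq:strict}
\ip px - a'(x) > \ip py - a'(y)
\qquad\text{for all } p \in R_x' \text{ and } y \in X \setminus \{x\}.
\end{equation}

Now take a packing of~$R_x'$ on~$T_xV$ for each~$x$. By intersecting with a large
cube, we can assume that the polyhedra in these packings are bounded. For
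$\lambda > 0$, we replace each quadruple $(y,\sigma,S,b)$ of the packing at~$x$
with
\begin{equation*}
(x + \lambda y,\ x + \lambda\sigma,\ S,\ a'(x) + \lambda b).
\end{equation*}
For small~$\lambda$, the polyhedra $x + \lambda\sigma$ lie in~$V$. The
inequalities~\eqref{eq:packing} between quadruples from the same point~$x$ are
unchanged, and those between different points hold for small~$\lambda$
by~\eqref{eq:strict} and compactness. We obtain a packing of $K + \eta B$ on~$V$
whose mass is the sum of the original masses.
\end{proof}

The second construction takes place at infinity. Assume that $m \geq 1$. For a
primitive vector $\rho \in N$, let $V_\rho \subset N_\RR/\RR\rho$ be the image of
the set of points~$x$ such that $x + \lambda\rho \in V$ for all large~$\lambda$.
If we write $V$ as a finite union of rational polyhedra~$\sigma$, then $V_\rho$
is the union of the images of those with $\rho \in \rec\sigma$. Thus, $V_\rho$ is
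a prevariety of dimension at most $m-1$, with respect to the dual lattices
$M \cap \rho^\perp$ and $N/\ZZ\rho$.

By a \emph{prism} in the direction~$\rho$, we mean a set $Iw + Q$, where $I$ is a
compact interval, $w \in M$ satisfies $\ip w\rho = 1$, and $Q$ is a convex body
in~$\rho^\perp$. We write $\lvert I\rvert$ for the length of~$I$. The next lemma
is a higher-dimensional counterpart of the construction in
\cite[Sec.~4]{Gri24}, where the edges of a polygon are pushed outward one at a
time.

\begin{lem}\label{l:stack}
Let $P$ be a compact convex set which contains a compact convex set~$K$ and
prisms $\Pi_l = I_lw_l + Q_l$ in the directions~$\rho_l$, for $1 \leq l \leq s$.
Suppose that for each~$l$, we have $\ip p{\rho_l} \leq \min I_l$ for all $p$ in
$K \cup \Pi_1 \cup \cdots \cup \Pi_{l-1}$. Then
\begin{equation*}
\pack_m(V,K) + \sum_{l=1}^s \lvert I_l\rvert \pack_{m-1}(V_{\rho_l}, Q_l)
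\leq \pack_m(V,P).
\end{equation*}
\end{lem}

\begin{proof}
We start with a packing of~$K$ and extend it over one prism at a time. We drop
the index~$l$ and write $I = [t_0,t_1]$, where we can assume that $t_0 < t_1$.
The bodies constructed so far lie in the half-space $\ip p\rho \leq t_0$. Let
$(y_j,\tau_j,S_j,b_j)$ be a packing of~$Q$ on~$V_\rho$. We identify
$N_\RR/\RR\rho$ with~$w^\perp$, which identifies $N/\ZZ\rho$ with
$N \cap w^\perp$.

Each $\tau_j$ is covered by the images of finitely many polyhedra
$\sigma \subset V$ with $\rho \in \rec\sigma$. Since these images are closed, it
is covered by those which meet it in dimension $m-1$. Choose one, $\sigma_j$,
whose image contains~$y_j$. Then $\sigma_j$ has dimension~$m$, we have
$N_{\sigma_j} = \RR\rho \oplus N_{\tau_j}$, and $y_j + \lambda\rho \in \sigma_j$
for large~$\lambda$. Fix $t_0 < t < t' < t_1$, and add the quadruples
\begin{equation*}
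(y_j + \lambda\rho,\ \sigma_j,\ [t',t_1]w + S_j,\ b_j + \lambda t).
\end{equation*}

If $p = \nu w + q$ with $q \in \rho^\perp$, then
\begin{equation*}
\ip p{y_j + \lambda\rho} - (b_j + \lambda t)
= \ip q{y_j} - b_j + \lambda(\nu - t).
\end{equation*}
Therefore, \eqref{eq:packing} holds between any two new quadruples. As
$\lambda \to \infty$, this expression tends uniformly to~$+\infty$ on the new
bodies and to~$-\infty$ on the old ones, so the remaining inequalities hold for
large~$\lambda$. Finally, $M_{\sigma_j} = \ZZ \times M_{\tau_j}$, and the image
of the $j$th new body under~$\pi_{\sigma_j}$ is
$[t',t_1] \times \pi_{\tau_j}(S_j)$. Thus, the mass has increased by $t_1 - t'$
times the mass of the packing of~$Q$, and $t'$ can be taken arbitrarily close
to~$t_0$.
\end{proof}

\begin{prop}\label{p:cap-pack}
If $V$, $\Sigma$, and~$P$ are as in Theorem~\ref{t:main}, then
$\capa(V,P) = \pack_m(V,P)$.
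\end{prop}

\begin{proof}
Take a packing of~$P$. The conditions~\eqref{eq:packing} are open, so after
moving each $x_i$ slightly within~$\sigma_i$, we can assume that it lies in the
relative interior of an $m$-dimensional cell of~$\Sigma$ parallel to~$\sigma_i$.
Consider
\begin{equation*}
\phi(x) = \max_i \bigl(a_i + h_{R_i}(x - x_i)\bigr).
\end{equation*}
By~\eqref{eq:packing}, only the $i$th term achieves the maximum at~$x_i$, so
$\partial\phi(x_i) = R_i$. The Monge--Amp\`ere measure on the cell
containing~$x_i$ therefore has an atom of mass
$\vol_{\sigma_i}(\pi_{\sigma_i}(R_i))$ at~$x_i$. This shows that
$\pack_m(V,P) \leq \capa(V,P)$.

Conversely, by~\eqref{eq:lsc}, the capacity can be computed using maxima~$\phi$
of finitely many affine functions with slopes in~$P$. Then
$\sum_\sigma \MA_\sigma(\phi)$ is a sum of atoms at a finite set~$X$, which we
can assume is non-empty. The sets $R_x = \partial\phi(x)$ and the function
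$a = \phi$ satisfy~\eqref{eq:weak}. A packing with a single quadruple shows that
$\pack_m(T_xV, R_x + \delta B)$ is at least the mass of the atom at~$x$. By
Lemma~\ref{l:glue}, we get
$\sum_\sigma \MA_\sigma(\phi) \leq \pack_m(V, P + \eta B)$ for all $\eta > 0$,
and we conclude by~\eqref{eq:continuity}.
\end{proof}

\section{Rounding witnesses}\label{s:rounding}

In this section, we prove the two reduction steps for the upper bound. We
formulate that bound as follows.

\begin{defn}\label{d:upper}
A prevariety~$V$ of dimension at most~$m$ has \emph{property~$U_m$} if
\begin{equation*}
\limsup_{k \to \infty} \frac{H_k^*(V,P)}{k^m} \leq \pack_m(V, P + \delta B)
\end{equation*}
for every non-empty compact convex set~$P$ and every $\delta > 0$.
\end{defn}

This property does not depend on the choice of norm, and it is automatically
uniform in~$P$:

\begin{lem}\label{l:uniform}
Suppose that $V$ has property~$U_m$. Fix $\delta > 0$ and a bounded set
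$\Omega \subset M_\RR$. Then, for all sufficiently large~$k$, every non-empty
compact convex set $P \subset \Omega$ satisfies
\begin{equation*}
H_k^*(V,P) \leq k^m\bigl(\pack_m(V, P + \delta B) + \delta\bigr).
\end{equation*}
\end{lem}

\begin{proof}
By the Blaschke selection theorem, there are finitely many compact convex
sets~$P_i$ such that every~$P$ is within Hausdorff distance $\delta/3$ of one of
them. For this~$i$, the set $P_i' = P_i + (\delta/3)B$ satisfies $P \subset P_i'$
and $P_i' + (\delta/3)B \subset P + \delta B$. Now apply
Definition~\ref{d:upper} to each~$P_i'$.
\end{proof}

Our rounding rule is to minimize a function over a fine net in a simplex, after
subtracting a bonus~$\beta$ which is much larger on smaller faces. The following
lemma says that the result is nearly a minimum over the whole complex, with an
error which is a small multiple of the distance from the simplex.

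\begin{lem}\label{l:round}
Let $\T$ be a finite simplicial complex in~$N_\RR$, and let $L, \eta > 0$. There
exist a finite subset~$X$ of the support of~$\T$ which meets every simplex, a
function $\beta \colon X \to (0,\eta]$, and $\epsilon > 0$ with the following
property. Let $g \geq 0$ be an $L$-Lipschitz function on~$N_\RR$, let
$\sigma \in \T$, and let $x$ minimize $g - \beta$ on $X \cap \sigma$.
\begin{enumerate}
\item If $\min_\sigma g \leq \epsilon$, then $g(x) - \beta(x) \leq 0$.
\item If $g(x) - \beta(x) \leq 0$, then for all $y \in X$,
\begin{equation*}
g(x) - \beta(x) \leq g(y) - \beta(y) + \eta\dist(y,\sigma).
\end{equation*}
\end{enumerate}
If $\T$ has rational vertices, then $X$ can be taken to consist of rational
points.
\end{lem}

\begin{proof}
By Hoffman's error bound for linear inequalities~\cite{Hof52}, if $\sigma$
and~$\tau$ are polytopes which meet, then $\dist(y, \sigma\cap\tau)$ is at most a
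constant times $\dist(y,\sigma)$ for $y \in \tau$. Disjoint simplices are a
positive distance apart. Thus, there is a constant $C \geq 1$ such that if
$\sigma, \tau \in \T$ and $y \in \tau$ has $\dist(y,\sigma) < 1/C$, then
$\sigma \cap \tau$ is non-empty and
$\dist(y, \sigma\cap\tau) \leq C\dist(y,\sigma)$. We set
\begin{equation*}
\beta_0 = \frac{\eta}{2C}, \qquad
\beta_j = \frac{\beta_{j-1}}{LC/\eta + 2} \quad (1 \leq j \leq n), \qquad
\epsilon = \frac{\beta_n}{L+1}.
\end{equation*}
Choose $X$ so that every point of every simplex~$\tau$ is within~$\epsilon$ of
$X \cap \tau$, using rational points if the vertices are rational. Define
$\beta(x) = \beta_j$, where $j$ is the dimension of the smallest simplex
containing~$x$.

If $\min_\sigma g \leq \epsilon$, then $g \leq (L+1)\epsilon = \beta_n$ at some
point of $X \cap \sigma$, which proves~(1).

For~(2), let $\tau$ be the smallest simplex containing~$y$, and let $j$ be its
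dimension. If $y \in \sigma$, then the inequality holds by the choice of~$x$. If
$\eta\dist(y,\sigma) \geq \beta_j$, then it holds because the right hand side is
non-negative. Otherwise, $\dist(y,\sigma) < \beta_j/\eta < 1/C$, and so
$\sigma\cap\tau$ is a non-empty proper face of~$\tau$. In particular,
$j \geq 1$. There is a point $z \in X \cap \sigma \cap \tau$ with
$\lvert y - z\rvert \leq C\beta_j/\eta + \epsilon$, and it has
$\beta(z) \geq \beta_{j-1}$. Since $L\epsilon \leq \beta_j$, we get
\begin{equation*}
g(y) - \beta(y) \geq g(z) - (LC/\eta + 2)\beta_j
\geq g(z) - \beta(z) \geq g(x) - \beta(x). \qedhere
\end{equation*}
\end{proof}

We first apply this to the witnesses in a bounded region.

\begin{lem}\label{l:near}
Let $\dim V \leq m$, and suppose that all tangent cones of~$V$ have
property~$U_m$. Fix a non-empty compact convex set~$P$ and $\eta, r > 0$. Then
the following holds for all sufficiently large~$k$. If $A \subset P$ is non-empty,
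has level~$k$, and is independent on~$V$ with witnesses satisfying
$\lVert x_p\rVert \leq r$, then
\begin{equation*}
\lvert A\rvert \leq k^m\bigl(\pack_m(V, \conv A + 2\eta B) + \eta\bigr).
\end{equation*}
\end{lem}

\begin{proof}
Let $\T$ be a triangulation of $V \cap [-r,r]^n$, which we can assume is
non-empty, and let $\eta_1 = \eta/\lvert\T\rvert$, where $\lvert\T\rvert$ is the
number of simplices. Apply Lemma~\ref{l:round} with the parameters
$L = \diam P + 1$ and~$\eta_1$ to get $X$ and~$\beta$. Consider the convex
function $\psi(z) = \eta_1\sum_{\sigma\in\T}\dist(z,\sigma)$. For $x \in X$, let
$s_x$ be a sum of subgradients at~$x$ of the summands, where we use the
subgradient~$0$ for each summand which vanishes at~$x$. Then
$\lvert s_x\rvert \leq \eta$, and
\begin{equation}\label{eq:gap-near}
\psi(y) - \psi(x) - \ip{s_x}{y - x} \geq \eta_1\dist(y,\sigma)
\qquad\text{if } x \in \sigma.
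\end{equation}
None of these choices depend on $k$ or~$A$.

Now let $\phi(z) = \max_{q \in A}(\ip qz - c_q)$. For $p \in A$, the function
$g(z) = \phi(z) - \ip pz + c_p$ is non-negative, $L$-Lipschitz, and zero
at~$x_p$. Choose a simplex~$\sigma$ containing~$x_p$, and let $x = x(p)$ minimize
$g - \beta$ on $X \cap \sigma$. If we set $a = \phi - \beta + \psi$, then both
parts of Lemma~\ref{l:round}, together with~\eqref{eq:gap-near}, give
\begin{equation}\label{eq:rounded}
\ip{p + s_x}{x} - a(x) \geq \ip{p + s_x}{y} - a(y)
\qquad\text{for all } y \in X.
\end{equation}

Let $X' \subset X$ be the set of all the points~$x(p)$. For $x \in X'$, let $A_x$
be the set of points $p + s_x$ with $x(p) = x$, and let $R_x$ be its convex hull.
The corresponding witnesses lie in simplices which contain~$x$, and hence in
$x + T_xV$. Therefore, $A_x$ is independent on~$T_xV$, and it has level~$k$. Let
$\delta = \eta/(2\lvert X\rvert)$. By Lemma~\ref{l:uniform}, applied to the
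finitely many cones $T_xV$ with $x \in X$, we have for large~$k$ that
\begin{equation*}
\lvert A\rvert = \sum_{x \in X'}\lvert A_x\rvert
\leq k^m\Bigl(\eta + \sum_{x \in X'}\pack_m(T_xV, R_x + \delta B)\Bigr).
\end{equation*}
By~\eqref{eq:rounded}, the sets~$R_x$ satisfy~\eqref{eq:weak}, and they lie in
$\conv A + \eta B$. The result now follows from Lemma~\ref{l:glue}.
\end{proof}

For the distant witnesses, we order the monomials by their coefficients~$c_p$ and
follow the growth of their convex hull. After rounding, this convex hull is
replaced by a polyhedron with finitely many rational facet normals, and each
monomial appears on one of the moving facets.

\begin{lem}\label{l:far}
Let $m \geq 1$ and $\dim V \leq m$, and suppose that all prevarieties of
dimension at most $m-1$ have property~$U_{m-1}$. Fix a non-empty compact convex
set~$P$, and numbers $0 < \eta \leq 1$ and $r > 0$. Then there exists $r' > r$
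such that the following holds for all sufficiently large~$k$.

Let $A \subset P$ be non-empty, of level~$k$, and independent on~$V$, and let
$p_0 \in A$ minimize~$c_p$. Let $K$ be the convex hull of~$p_0$ and the points
$p \in A$ with $\lVert x_p\rVert \leq r$, and let $A'$ be the set of $p \in A$
with $\lVert x_p\rVert \geq r'$. Then
\begin{equation*}
\lvert A'\rvert \leq
k^m\bigl(\pack_m(V, P + 6\eta B) - \pack_m(V, K + 2\eta B) + \eta\bigr).
\end{equation*}
\end{lem}

\begin{proof}
If $V$ is bounded, then $A'$ is empty for large~$r'$ and there is nothing to
prove. Otherwise, we begin with some choices which do not depend on $k$ or~$A$.
Write $V$ as a finite union of rational polyhedra~$\sigma$. There is a
constant~$C_0$ such that each point of each~$\sigma$ is within distance~$C_0$ of
$\rec\sigma$. Choose a triangulation~$\T$, with rational vertices, of the union
of the sets $\{y \in \rec\sigma \mid \lVert y\rVert = 1\}$, such that each of
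these sets is a union of simplices. Apply Lemma~\ref{l:round} with the
parameters
\begin{equation*}
L = \diam P + 1 \qquad\text{and}\qquad
\eta_1 = \frac{\eta}{2\sqrt n\,\lvert\T\rvert}
\end{equation*}
to get a finite set~$Y$ of rational points, a function~$\beta$, and
$\epsilon > 0$. We take $r' > \max\{r, C_0\}$ large enough that
\begin{equation}\label{eq:radius}
L(\sqrt n\, r + C_0) \leq \epsilon(r' - C_0).
\end{equation}

The function
\begin{equation*}
\psi(z) = 3\eta\lvert z\rvert
+ \frac{\eta}{\lvert\T\rvert}\sum_{\tau\in\T}\dist(z, \RR_{\geq 0}\tau)
+ \frac{\eta}{\lvert Y\rvert}\sum_{y \in Y}\dist(z, \RR_{\geq 0}y)
\end{equation*}
is convex and positively homogeneous. For $y \in Y$, let $s_y$ be a sum of
subgradients at~$y$ of the summands, again using~$0$ for those which vanish
at~$y$. Then $\lvert s_y\rvert \leq 5\eta$, and $\ip{s_y}y = \psi(y)$ by
homogeneity. If $\lVert z\rVert = \lVert z'\rVert = 1$ and $\lambda \geq 0$, then
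$\lvert 1 - \lambda\rvert \leq \lvert z - \lambda z'\rvert$, and so
$\lvert z - z'\rvert \leq 2\sqrt n\,\lvert z - \lambda z'\rvert$. Hence
$\dist(z,\tau) \leq 2\sqrt n\dist(z,\RR_{\geq 0}\tau)$ for $z \in Y$. Since
distinct points of~$Y$ span distinct rays, there is a constant $\kappa > 0$ such
that
\begin{equation}\label{eq:gap-far}
\psi(z) - \ip{s_y}z \geq \eta_1\dist(z,\tau) + \kappa
\qquad\text{if } y \in Y \cap \tau \text{ and } z \in Y \setminus\{y\}.
\end{equation}

Now let $A$ be given, and list $A'$ as $p_1, \ldots, p_e$ in non-decreasing order
of~$c_p$. Let $K_j = \conv(K \cup \{p_1,\ldots,p_j\})$ for $0 \leq j \leq e$, and
let $K_{e+1} = K_e + B$. Define $h_t$ for $0 \leq t \leq e+1$ by interpolating
linearly between the support functions of the~$K_j$. For $z \in Y$, the function
\begin{equation*}
\ell_z(t) = h_t(z) - \beta(z) + \psi(z)
\end{equation*}
is continuous and non-decreasing, and its total increase is at most~$\sqrt n L$.
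Since $\psi(z) - \beta(z) \geq 2\eta\lvert z\rvert$, we have
\begin{equation}\label{eq:core}
\ip qz \leq \ell_z(0) \qquad\text{for all } q \in K + 2\eta B.
\end{equation}

We next assign a time and a direction to each $p = p_j$. Choose one of the
polyhedra~$\sigma$ which contains~$x_p$, and write $x_p = v + \lambda y_0$, where
$\lvert v\rvert \leq C_0$, $\lambda \geq r' - C_0$, and $y_0$ lies in a simplex
$\tau \subset \rec\sigma$ of~$\T$. By~\eqref{eq:independent}, every $q \in A$
satisfies
\begin{equation*}
\ip{q - p}{x_p} \leq c_q - c_p \leq \ip{q - p}{x_q}.
\end{equation*}
The middle term is at most~$0$ if $q$ is one of $p_0, \ldots, p_j$, and the right
hand term is at most $L\sqrt n\,r$ if $\lVert x_q\rVert \leq r$. Therefore,
\eqref{eq:radius} shows that $\ip{q-p}{y_0} \leq \epsilon$ for all $q \in K_j$.

For $t \geq j$, the function $g_t(z) = h_t(z) - \ip pz$ is non-negative and
$L$-Lipschitz, and we have just shown that $g_j(y_0) \leq \epsilon$. Thus, the
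minimum of $g_t - \beta$ on $Y \cap \tau$ is at most~$0$ when $t = j$, by
Lemma~\ref{l:round}(1). It is at least~$0$ when $t = e+1$, because
$g_{e+1}(z) \geq \lvert z\rvert \geq 1$ on~$Y$. Hence there is a time
$t = t(p) \geq j$ at which this minimum equals~$0$, and we let $y = y(p)$ be a
point of $Y \cap \tau$ achieving it. By Lemma~\ref{l:round}(2)
and~\eqref{eq:gap-far},
\begin{equation}\label{eq:facet}
\ip{p + s_y}y = \ell_y(t) \qquad\text{and}\qquad
\ip{p + s_y}z \leq \ell_z(t) - \kappa \quad\text{for } z \in Y \setminus\{y\}.
\end{equation}
Note that $y(p)$ lies in the recession cone of a polyhedron $\sigma \subset V$
containing~$x_p$.

We now group the monomials into prisms. For each $y \in Y$, let
$\rho_y = \mu_y y$, with $\mu_y > 0$, be the primitive vector in the
direction~$y$, and choose $w_y \in M$ with $\ip{w_y}{\rho_y} = 1$. Choose
$\gamma, \delta > 0$, independently of $k$ and~$A$, so small that the number
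$\zeta = \delta + \gamma\max_y \mu_y\lvert w_y\rvert$ satisfies
\begin{equation}\label{eq:small}
\zeta \leq \eta, \qquad \sqrt n\,\zeta + \gamma \leq \kappa,
\qquad\text{and also}\qquad
\delta\sqrt n L\sum_{y \in Y}\mu_y \leq \eta/2.
\end{equation}
Subdivide $[0,e+1]$ into intervals $[t_{l-1},t_l]$ on which every~$\ell_z$
increases by at most~$\gamma$. By considering $\sum_z \ell_z$, we can do so with
at most $\lvert Y\rvert\sqrt nL/\gamma + 1$ intervals.

Let $A_{l,y}$ be the set of points $p + s_y$, where $p \in A'$ has $y(p) = y$ and
$t(p) \in [t_{l-1},t_l]$. From now on, we consider only the pairs $(l,y)$ for
which this set is non-empty. Let $Q_{l,y}^0$ be the projection of
$\conv A_{l,y}$ to~$\rho_y^\perp$ along~$w_y$, and set
\begin{gather*}
I_{l,y} = [\mu_y\ell_y(t_{l-1}), \mu_y\ell_y(t_l)], \qquad
Q_{l,y} = Q_{l,y}^0 + \delta(B \cap \rho_y^\perp), \\
\Pi_{l,y} = I_{l,y}w_y + Q_{l,y}.
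\end{gather*}
By the equality in~\eqref{eq:facet}, the pairing with~$\rho_y$ maps $A_{l,y}$
into~$I_{l,y}$, so every point of~$\Pi_{l,y}$ is within~$\zeta$ of
$\conv A_{l,y}$. It follows that $\Pi_{l,y} \subset P + 6\eta B$. In addition, the
inequality in~\eqref{eq:facet} and~\eqref{eq:small} show that for
$q \in \Pi_{l,y}$ and $z \neq y$,
\begin{equation*}
\ip qz \leq \ell_z(t_l) - \kappa + \sqrt n\,\zeta \leq \ell_z(t_{l-1}).
\end{equation*}

Order the prisms by increasing~$l$, breaking ties arbitrarily. Then
$\ip qy \leq \ell_y(t_{l-1})$ holds on every prism which precedes~$\Pi_{l,y}$. For
prisms with a different direction, this follows from the last inequality, and
for those with the same direction, it follows from the definition of their
intervals. It also holds on $K + 2\eta B$, by~\eqref{eq:core}. Thus,
Lemma~\ref{l:stack} applies and gives
\begin{equation}\label{eq:stacked}
\pack_m(V, K + 2\eta B)
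+ \sum_{l,y}\lvert I_{l,y}\rvert\pack_{m-1}(V_{\rho_y}, Q_{l,y})
\leq \pack_m(V, P + 6\eta B).
\end{equation}

It remains to count the points of~$A_{l,y}$. This set has level~$k$, so its
pairing with~$\rho_y$ takes at most $k\lvert I_{l,y}\rvert + 1$ values. On the
points with a given value, the projection along~$w_y$ is a translation, and its
image is a subset of~$Q_{l,y}^0$ which has level~$k$ for the lattice
$M \cap \rho_y^\perp$. The witnesses of these points lie in polyhedra whose
recession cones contain~$\rho_y$, so the image is independent on~$V_{\rho_y}$. By
our hypothesis and Lemma~\ref{l:uniform}, we have for large~$k$ that
\begin{equation*}
\lvert A_{l,y}\rvert \leq (k\lvert I_{l,y}\rvert + 1)\,k^{m-1}
\bigl(\pack_{m-1}(V_{\rho_y}, Q_{l,y}) + \delta\bigr).
\end{equation*}
The number of pairs $(l,y)$ and the packing numbers on the right are bounded
independently of $k$ and~$A$. Moreover,
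$\delta\sum_{l,y}\lvert I_{l,y}\rvert \leq \eta/2$ by~\eqref{eq:small}. Summing,
we get
\begin{equation*}
\lvert A'\rvert \leq k^m\Bigl(\frac\eta2
+ \sum_{l,y}\lvert I_{l,y}\rvert\pack_{m-1}(V_{\rho_y}, Q_{l,y})\Bigr)
+ O(k^{m-1}),
\end{equation*}
with a constant independent of~$A$. Together with~\eqref{eq:stacked}, this proves
the lemma.
\end{proof}

\section{Proof of the Hilbert--Samuel formula}\label{s:proof}

We now run the induction. The term which is subtracted in Lemma~\ref{l:far} is
exactly what is needed to pay for the witnesses counted by Lemma~\ref{l:near}.

\begin{prop}\label{p:upper}
Every prevariety of dimension at most~$m$ has property~$U_m$.
\end{prop}

\begin{proof}
We use induction on~$m$, for lattices of all ranks at once. Fix a non-empty
prevariety~$V$, a non-empty compact convex set~$P$, and $\delta > 0$. Note that
the witnesses of an independent set are distinct.

If $m = 0$, then $V$ is finite and $H_k^*(V,P) \leq \lvert V\rvert$. Choose
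$p \in P$, and apply Lemma~\ref{l:glue} with $X = V$, $R_x = \{p\}$, and
$a(x) = \ip px$. Each tangent cone is a point and contributes~$1$, so
$\lvert V\rvert \leq \pack_0(V, P + \delta B)$, as required.

Now let $m \geq 1$ and assume the statement for $m-1$, so that
Lemma~\ref{l:far} is available. Let $0 < \eta < \min\{1, \delta/6\}$, and let
$A \subset P$ be a non-empty independent set of level~$k$.

We first suppose that $V$ is a union of cones. Let $r'$ be given by
Lemma~\ref{l:far} for $r = 1$. Multiplying all the $x_p$ and~$c_p$ by a positive
number preserves~\eqref{eq:independent}, so we can assume that every non-zero
witness has $\lVert x_p\rVert \geq r'$. At most one witness is zero. Thus, for
large~$k$,
\begin{equation*}
\lvert A\rvert \leq 1 + k^m\bigl(\pack_m(V, P + \delta B) + \eta\bigr).
\end{equation*}
Since $\eta$ can be arbitrarily small, $V$ has property~$U_m$.

For a general~$V$, the previous paragraph applies to its tangent cones, so
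Lemma~\ref{l:near} is available as well. Fix an integer $s > 1/\eta$. Let
$r_0 = 1$, and for $0 \leq i < s$, let $r_{i+1}$ be the radius~$r'$ given by
Lemma~\ref{l:far} for $r = r_i$. These radii do not depend on~$k$, and we take
$k$ large enough for both lemmas to hold for all of them. By the pigeonhole
principle, there is an index~$i$ such that at most $\eta\lvert A\rvert$ of the
witnesses satisfy $r_i < \lVert x_p\rVert < r_{i+1}$.

Let $K$ be as in Lemma~\ref{l:far} for $r = r_i$. The points $p \in A$ with
$\lVert x_p\rVert \leq r_i$ lie in~$K$, so by Lemma~\ref{l:near}, there are at
most $k^m(\pack_m(V, K + 2\eta B) + \eta)$ of them. Adding the bound from
Lemma~\ref{l:far} for those with $\lVert x_p\rVert \geq r_{i+1}$, we get
\begin{equation*}
(1 - \eta)\lvert A\rvert \leq k^m\bigl(\pack_m(V, P + \delta B) + 2\eta\bigr).
\end{equation*}
Letting $k \to \infty$ and then $\eta \to 0$ shows that $V$ has property~$U_m$.
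\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:lower} and~\ref{p:upper}, for every $\delta > 0$,
\begin{equation*}
\pack_m(V,P) \leq \liminf_{k\to\infty}\frac{H_k(V,P)}{k^m}
\leq \limsup_{k\to\infty}\frac{H_k(V,P)}{k^m} \leq \pack_m(V, P + \delta B).
\end{equation*}
Since $P$ is a convex body, \eqref{eq:continuity} shows that the limit exists and
equals $\pack_m(V,P)$, which is $\capa(V,P)$ by Proposition~\ref{p:cap-pack}.
\end{proof}

\end{document}
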